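# Threshold law for molecular center photoabsorption in rare gas solids

Claude

*Autonomous unpublished manuscript*

Excitons in rare gas solids deform the soft lattice so strongly that they end their relaxation as *molecular* centers $R_2^*$ [1]. These centers can also be populated by photons whose energy is too low to create a free exciton. Ogurtsov, Savchenko, Vielhauer and Zimmerer [2] located the onset of this absorption in solid Ar at $E_{thr}=11.63$ eV. They noted that its distance $\Delta=E_{FE}-E_{thr}$ from the free exciton increases toward the lighter atoms: 0.18 eV in Xe, 0.3 eV in Kr and 0.43 eV in Ar. From a decomposition of the luminescence bands, the lowest onset has been assigned to defect-related centers [3]. Two questions remain: (i) What law fixes the threshold and its dependence on atomic mass? (ii) How can absorption by the regular lattice be distinguished quantitatively from absorption by centers present before excitation?

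Absorption below the exciton band is usually described as tunneling of the lattice. The idea goes back to Landau's semiclassical matrix elements [4]. It was developed for crystals by Ioselevich and Rashba [5] and Kusmartsev [6], and for anharmonic molecules in golden-rule instanton theory [7]. These are formal saddle-point theories. Kim and Halperin [8] treat the tail for harmonic quantum phonons with two approximation schemes. Their basic inversion of the Laplace transform requires a log-concave spectrum, which, as they point out, generally fails in three dimensions. Rigorous upper bounds on tunneling follow from Agmon's method [9]. Matching lower bounds are known for ground states [10] and, under additional geometric or non-vanishing assumptions, for certain resonances and excited states [11]. The obstacle for absorption is that the final states are highly excited and oscillate, so their overlaps with the initial state might cancel.

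The present work proves that this cancellation does not change the exponent of the absorption. The proof covers any number of atoms, anharmonic forces, a mobile exciton and nonzero temperature. It needs neither log-concavity nor a unique or nondegenerate tunneling path. The tunneling action is the one anticipated in [4–7]. What is new is the proof that it is asymptotically exact, and the resulting law for $E_{thr}$. The work is theoretical, and no new spectra are reported.

The model is a periodic cell of $N$ atoms of mass $M$, with $N$ arbitrary but fixed. The nuclear coordinates $x$ range over a flat $3N$-dimensional torus. With $\varepsilon=\hbar/\sqrt M$, the Hamiltonians without and with an exciton are

$$H_g=-\tfrac12\varepsilon^2\nabla^2+U_g(x),\qquad H_e=-\tfrac12\varepsilon^2\nabla^2+h(x).$$

Here $U_g$ is any smooth function with minimum zero, attained at the regular lattice. The matrix $h(x)$ of exciton site energies and transfer integrals is smooth, real, symmetric and irreducible. Its off-diagonal elements are non-positive, as for a band with its bottom at $\Gamma$. By the Perron–Frobenius theorem its lowest eigenvalue $U_e(x)$ is simple, hence smooth, and has a positive eigenvector. No adiabatic approximation is made for the exciton motion. The site transition dipoles form a continuous vector $\mu(x)$ with positive components. The free exciton energy is $E_{FE}=\min\{U_e(x):U_g(x)=0\}$.

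Let $(e_i,\chi_i)$ and $(\lambda_j,\psi_j)$ be the eigenpairs of $H_g$ and $H_e$, and let $Z=\sum_i e^{-e_i/k_BT}$. The absorption strength at photon energies up to $E$ is

$$A(E)=Z^{-1}\sum_{\lambda_j-e_i\le E}e^{-e_i/k_BT}\,|\langle\psi_j,\mu\chi_i\rangle|^2 .$$

A measurement that can detect a strength $e^{-L}$ finds the threshold $E_{thr}=\inf\{E:A(E)\ge e^{-L}\}$. The total strength $A(\infty)$ lies between two positive constants, so $e^{-L}$ may equally be read as a fraction of it.

For a potential $U$, let $\rho_\lambda(x)$ be the Agmon distance, that is, the infimum of $\int\sqrt{2(U-\lambda)_+}\,|dx|$ over paths from $x$ to $\{U\le\lambda\}$. It is infinite if that set is empty. Superscripts $g$ and $e$ refer to $U_g$ and $U_e$. Put

$$D(a,b)=\min_x\,[\rho^g_a(x)+\rho^e_b(x)],\qquad a_c(E)=\min_x\max\{U_g(x),\,U_e(x)-E\}.$$

The quantity $a_c$ is the classical activation energy: $D(a,a+E)>0$ exactly when $a<a_c(E)$.

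***Theorem.*** *Let $\varepsilon\to0$ with $\theta=\varepsilon/k_BT$ and $\ell=\varepsilon L$ fixed and positive.*

*(a) For every $E$,*

$$\liminf\,[-\varepsilon\ln A(E)]\ \ge\ I(E):=\min_{a\ge0}\,[\theta a+2D(a,a+E)].$$

*If $I(E)<\theta a_c(E)$, then $-\varepsilon\ln A(E)\to I(E)$.*

*(b) Define*

$$E_*=\min\Big\{\,b-a\ :\ a\ge0,\quad \frac{a}{k_BT}+\frac{2\sqrt M}{\hbar}\,D(a,b)\le L\Big\}.\tag{1}$$

*Then $\liminf E_{thr}\ge E_*$. If $a_c(E_*)>Lk_BT$, then $E_{thr}\to E_*$.*

Both conditions say that tunneling prevails over classical activation. The condition in (a) holds at every energy $\min U_e\le E<E_{FE}$, from the relaxed molecular center up to the free exciton, once $\theta>2D(0,E)/a_c(E)$. In (b), $Lk_BT$ is about 10 meV for $T=10$ K and $e^{-L}=10^{-5}$.

The proof starts from three groups of standard estimates. Below, $H$ is either Hamiltonian, $U$ is the corresponding potential $U_g$ or $U_e$, and $P_\lambda$ projects on the eigenvalues not exceeding $\lambda$. The rank of $P_\lambda$ is $O(\varepsilon^{-3N})$, so sums over eigenstates do not affect exponents. The notation $X\lesssim Y$ means $\limsup\varepsilon\ln(X/Y)\le0$, and $X\asymp Y$ means that this holds in both directions.

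The first group is geometric. The regular (non-critical) values of $U$ form an open dense set by Sard's theorem. One has

$$c\,(U(x)-\lambda)_+^{3/2}\le\rho_\lambda(x)\le C\,(U(x)-\lambda)_+^{3/2}.\tag{2}$$

The left inequality always holds, because $|\nabla U|$ is bounded. The right one holds when $[\lambda,U(x)]$ lies in a fixed compact interval of regular values. In that case the gradient line from $x$ reaches the level $\lambda$ within a length $C(U(x)-\lambda)$.

Stopping a path at its first entry into $\{U\le\lambda+\kappa\}$ gives, for $0<\beta<\kappa$,

$$\rho_{\lambda+\beta}\le\rho_\lambda\le(1-\beta/\kappa)^{-1/2}\rho_{\lambda+\beta}+\max_{U\le\lambda+\kappa}\rho_\lambda .$$

Take $\kappa=\sqrt\beta$. It follows that $\rho_\lambda$ is right-continuous in $\lambda$ in the uniform norm, and continuous at regular values. Hence $D$ is non-increasing and lower semicontinuous, and the minima in the theorem are attained. Moreover,

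$$\text{if }0<D(a,b)<\infty,\text{ raising either argument strictly lowers }D.\tag{3}$$

To see this, let $x$ be a minimizer and raise $a$ to $\hat a$. If $U_g(x)>a$, the part of any path after its first entry into $\{U_g\le\hat a\}$ can be dropped. By the left side of (2), this saves a fixed positive length. If $U_g(x)\le a$, then $U_e(x)>b$. On a small ball about $x$ one then has $\rho^g_{\hat a}=0$ and $U_e>b$, and $\rho^e_b$ is smaller somewhere on its boundary than at $x$. The argument for $b$ is the same.

The second group consists of Agmon's estimates [9]. For Lipschitz $\phi$, integration by parts gives

$$\mathrm{Re}\,\langle e^{2\phi/\varepsilon}v,Hv\rangle\ge\int\big(U-\tfrac12|\nabla\phi|^2\big)\,|e^{\phi/\varepsilon}v|^2dx.\tag{4}$$

Apply this to a normalized eigenfunction $\psi$ with eigenvalue $\lambda$, taking $\phi=\rho_{\lambda+\varepsilon}$. Where $U>\lambda+\varepsilon$ one has $U-\lambda-\frac12|\nabla\phi|^2\ge\varepsilon$, and elsewhere $\phi=0$. Therefore

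$$\|e^{\rho_{\lambda+\varepsilon}/\varepsilon}\psi\|^2\le1+(\lambda-\min U)/\varepsilon .\tag{5}$$

By monotonicity and continuity of $\rho_\lambda$, uniformly on compact intervals of regular values above $\min U$,

$$\|e^{\rho_\lambda/\varepsilon}P_\lambda\|\lesssim1.\tag{6}$$

The third estimate concerns positive functions and follows the large deviation method of [10]. A family $v=v_\varepsilon$ is said to have the *profile* $\phi$ if $\phi$ is continuous, every component $v_n$ is positive, and $-\varepsilon\ln v_n\to\phi$ uniformly. In that case $e^{-tH/\varepsilon}v$ has the profile

$$x\mapsto\inf_{\gamma(0)=x}\Big[\int_0^t\big(\tfrac12|\dot\gamma|^2+U(\gamma)\big)ds+\phi(\gamma(t))\Big].\tag{7}$$

For a continuous scalar potential this is the Feynman–Kac formula combined with Schilder's theorem and Varadhan's lemma [12].

For a matrix potential the Feynman–Kac weight solves $\dot Y=-Yh(\gamma)/\varepsilon$ and has non-negative entries. Fix $\beta>0$ and a compact set of paths. Cut $[0,t]$ into finitely many slices, so short that on each of them $h(\gamma)r$ lies componentwise between $(U(x_0)\pm\beta)r$. Here $x_0$ is the initial point of the slice and $r$ is the positive eigenvector of $h(x_0)$. A slice of duration $\tau$ then maps $r$ to a vector between $e^{-(U(x_0)\pm\beta)\tau/\varepsilon}r$, and changing $r$ between slices costs a bounded factor. So the weight has the same exponent as in the scalar case. Other paths are negligible by exponential tightness, since $\|Y\|\le e^{Ct/\varepsilon}$. Uniformity in $x$ follows by applying the argument to starting points $x_\varepsilon\to x$.

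The central step transfers a lower bound from positive functions to a spectral subspace, whose elements change sign.

***Lemma.*** *Let $\Phi$ be continuous, and let $B=B_\varepsilon$ be linear maps into a Hilbert space such that*

$$\|Be^{\Phi/\varepsilon}\|\lesssim1,\qquad \|Bv\|\gtrsim e^{-\min(\Phi+\phi)/\varepsilon}\ \text{ whenever }v\text{ has a profile }\phi.\tag{8}$$

*Put $d(\lambda)=\min(\Phi+\rho_\lambda)$. Then $\|BP_b\|\asymp e^{-d(b)/\varepsilon}$ for every regular value $b>\min U$.*

*Proof.* The first condition in (8) gives

$$\|Bv\|\lesssim e^{-d(\lambda)/\varepsilon}\,\|e^{\rho_\lambda/\varepsilon}v\|,\tag{9}$$

so the upper bound follows from (6). For the lower bound, a positive function will be constructed whose image under $B$ comes almost entirely from a narrow spectral window.

*Step 1: choice of the level.* The norm $\|BP_\lambda\|$ increases with $\lambda$, and $d$ is continuous at $b$. It therefore suffices to prove the bound at levels below $b$ and arbitrarily close to it.

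Take $b_0<b$ close to $b$. Minimize $d(\lambda)+C(\lambda-b_0)^2$ over a short closed interval of regular values about $b_0$ that lies below $b$. For large $C$ the minimizer is interior. Choose it as the zero of energy and write $d_0=d(0)$. For some $p$ and some $\delta>0$,

$$d(\lambda)\ge d_0-p\lambda-C\lambda^2\qquad(|\lambda|\le\delta).\tag{10}$$

Here $p\ge0$, because $d$ is non-increasing. Enlarge $C$ so that it also serves in (2). Put $c_1=c/2^{3/2}$ and $K=-\min U>0$, and reduce $\delta$ until $C\sqrt\delta\le c_1/2$.

If $p>0$, make the following choices in order.

- Put $\sigma_0=c_1\delta^{3/2}/(2K)$, and choose $s_1\in(0,p)$ with $p-s_1\le\sigma_0$.
- Choose $\kappa\in(0,\delta)$ with $\eta:=\kappa(p-s_1)-C\kappa^2-C\kappa^{3/2}>0$.
- Choose an arbitrarily small $\delta'\in(0,\delta)$ with $\delta'(p+1)\le\eta$.
- Choose $0<\alpha\le\min\{1,\sigma_0,c_1\sqrt{\delta'}/2\}$.

If $p=0$, put $s_1=0$ and take any small $\alpha>0$. In both cases set $t=p+\alpha$ and $\sigma=t-s_1$.

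With $U_\pm=\max(\pm U,0)$, define

$$S_s=e^{-sH/\varepsilon},\qquad\tilde S_s=e^{-s(H+U_-)/\varepsilon},\qquad R=\tilde S_{s_1}S_\sigma .$$

The lowest potential surface of $H+U_-$ is $U_+$, and $\frac12|\nabla\rho_{-k}|^2\le U_++k$ for $0\le k\le\delta$. Differentiating the weighted norm and using (4) gives

$$\|e^{\rho_{-k}/\varepsilon}\tilde S_sv\|\le e^{ks/\varepsilon}\|e^{\rho_{-k}/\varepsilon}v\|.\tag{11}$$

The two semigroups are related by Duhamel's formula,

$$S_\tau=\tilde S_\tau+\varepsilon^{-1}\int_0^\tau\tilde S_s\,U_-\,S_{\tau-s}\,ds.\tag{12}$$

*Step 2: a path of duration $t$ that costs less than $d_0$.* Let $x$ minimize $\Phi+\rho_0$, and let $q>0$ be small. Take a path from $x$ to $\{U\le0\}$ of Agmon length at most $\rho_0(x)+q^2$, and stop it at its first entry into $\{U\le q\}$. Traverse it with speed $\sqrt{2U}$, so that its action equals its Agmon length. Call its duration $s$.

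Since $\sqrt{2(U-q)}\,|\dot\gamma|\le\frac12|\dot\gamma|^2+U-q$, one has $d(q)\le d_0+q^2-qs$. Comparison with (10) gives

$$s\le p+(C+1)q\le p+\alpha/4 .$$

Continue along the gradient line, in time $\alpha/4$, to the first point $y$ with $U(y)\le-q$. This costs at most $8C^2q^2/\alpha+q\alpha/4$. Then rest at $y$ until time $t$.

Count the potential as $U_+$ before time $s_1$ and as $U$ afterwards. The rest includes a final interval of length $\alpha/2$ that lies after $s_1$, so it contributes at most $-q\alpha/2$. The total cost, including $\Phi(x)$, is at most $d_0-q\alpha/4+O(q^2)$. Fix $q$ so small that this is at most $d_0-g$ with $g>0$.

If $p>0$, require also $q\le\delta'/2$. In this case $U(x)>0$, since otherwise (2) would give $d(-k)\le d_0+Ck^{3/2}$ for small $k>0$, contrary to (10). Hence $U(y)=-q$, and (2) gives

$$\rho_{-k}(y)\ge c_1k^{3/2}\qquad(\delta'\le k\le\delta).\tag{13}$$

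Let every component of $f(z)$ equal $e^{-\Lambda\,\mathrm{dist}(z,y)/\varepsilon}$, where $\Lambda$ exceeds the Lipschitz constants of all $\rho_\lambda$ with $|\lambda|\le\delta$. Applying (7) twice and then (8),

$$\|BRf\|\gtrsim e^{-(d_0-g)/\varepsilon}.\tag{14}$$

The choice of $\Lambda$ also gives $\|e^{\rho_0/\varepsilon}f\|\lesssim1$. Together with (6), it gives

$$|\langle\psi,f\rangle|\lesssim e^{-\rho_{-k}(y)/\varepsilon}\tag{15}$$

for normalized eigenfunctions with eigenvalue at most $-k$, uniformly for $0\le k\le\delta$.

*Step 3: positive energies do not account for (14).* Put $f_+=f-P_0f$. Then $\|e^{\rho_0/\varepsilon}f_+\|\lesssim1$ by (6), and $\|S_sf_+\|\le\|f\|$ for $s\ge0$. Also $\rho_0=0$ on the support of $U_-$. Equations (11) and (12) therefore give $\|e^{\rho_0/\varepsilon}Rf_+\|\lesssim1$. By (9), $\|BRf_+\|\lesssim e^{-d_0/\varepsilon}$.

If $p=0$, then $R=S_\alpha$, and (14) must hold with $P_0f$ in place of $f$. Hence $\|BP_0\|\gtrsim e^{-(d_0+K\alpha)/\varepsilon}$. Letting $\alpha\to0$ settles this case.

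*Step 4: negative energies, for $p>0$.* Let $\psi$ have eigenvalue $-k\le0$, so that $R\psi=e^{k\sigma/\varepsilon}\tilde S_{s_1}\psi$. There are three ranges of $k$.

For $\delta\le k\le K$, use (6), (9) and (11) with the weight $\rho_0$, and use (13) and (15) at the level $-\delta$. Since $\sigma\le2\sigma_0$,

$$|\langle\psi,f\rangle|\,\|BR\psi\|\lesssim e^{(-d_0+K\sigma-c_1\delta^{3/2})/\varepsilon}\le e^{-d_0/\varepsilon}.$$

For $\delta'\le k\le\delta$, use the weight $\rho_{-k}$ and then (10):

$$|\langle\psi,f\rangle|\,\|BR\psi\|\lesssim e^{(kt-d(-k)-c_1k^{3/2})/\varepsilon}\le e^{(-d_0+\alpha k+Ck^2-c_1k^{3/2})/\varepsilon}\le e^{-d_0/\varepsilon}.$$

For $0\le k<\delta'$, formula (12) gives

$$(S_t-R)\psi=\varepsilon^{-1}\int_0^{s_1}e^{k(t-s)/\varepsilon}\,\tilde S_sU_-\psi\,ds .$$

Use the weight $\rho_{-\kappa}$, which is at most $C\kappa^{3/2}$ on the support of $U_-$:

$$\|B(S_t-R)\psi\|\lesssim e^{(\delta't+\kappa s_1+C\kappa^{3/2}-d(-\kappa))/\varepsilon}\le e^{(-d_0+\delta't-\eta)/\varepsilon}\le e^{-d_0/\varepsilon}.$$

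Let $Q$ project on the eigenvalues in $(-\delta',0]$. Summing these estimates and adding Step 3 gives

$$\|BRf-BS_tQf\|\lesssim e^{-d_0/\varepsilon}.$$

This is exponentially smaller than (14), so $BS_tQf$ obeys (14) as well. The vector $S_tQf$ lies in the range of $P_0$ and has norm $\lesssim e^{\delta't/\varepsilon}$. Hence $\|BP_0\|\gtrsim e^{-(d_0+\delta'(p+1))/\varepsilon}$. Letting $\delta'\to0$ completes the proof. ∎

*Proof of the theorem.* The lemma is applied twice. Let $a>0$ be a regular value of $U_g$, and let $b>\min U_e$ be a regular value of $U_e$.

First let $v$ be a scalar family with profile $\phi$. By Laplace's method, $B=\langle v,\cdot\rangle$ satisfies (8) with $\Phi=\phi$. The lemma for $H_g$ gives $\|P^g_av\|\asymp e^{-\min(\phi+\rho^g_a)/\varepsilon}$.

Next, if a vector family $v$ has a profile, then the scalar family $\mu^{\mathsf T}v$ has the same profile. By the first application and (6), the map $B=P^g_a\mu^{\mathsf T}$ satisfies (8) with $\Phi=\rho^g_a$. The lemma for $H_e$ now gives the sharp Franck–Condon estimate

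$$\|P^g_a\,\mu^{\mathsf T}P^e_b\|\asymp e^{-D(a,b)/\varepsilon}.\tag{16}$$

It remains to take the thermal average. One has $Z\asymp1$, because the lowest $e_i$ tends to zero and $Z$ is at most the partition function of free atoms. States with $e_i>e_{max}$ contribute $\lesssim e^{-\theta e_{max}/2\varepsilon}$ to $A$, which is negligible for large $e_{max}$. By (5), each remaining term of $A(E)$ is at most

$$C\varepsilon^{-2}Z^{-1}e^{-[\theta a+2D(a,a+E)]/\varepsilon},\qquad a=e_i+\varepsilon .$$

Hence $A(E)\lesssim e^{-I(E)/\varepsilon}$.

Suppose now that $I(E)<\theta a_c(E)$. The minimizer $a_0$ in $I(E)$ is then below $a_c(E)$, so $0<D(a_0,a_0+E)<\infty$. Choose regular values $a',a$ of $U_g$ and $b$ of $U_e$ with

$$a_0<b-E<a'<a,$$

and with $a$ so close to $a_0$ that $D(a',b)>0$. By (3), $D(a,b)<D(a',b)$. Thus (16) remains true with $P^g_a-P^g_{a'}$ in place of $P^g_a$.

Every transition retained by these projectors has photon energy below $E$ and Boltzmann factor at least $e^{-\theta a/\varepsilon}$. The sum of their squared matrix elements is at least the squared operator norm. Therefore

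$$A(E)\gtrsim e^{-[\theta a+2D(a_0,a_0+E)]/\varepsilon}.$$

Letting $a\to a_0$ proves (a).

For (b), note that $E<E_*$ implies $I(E)>\ell$, so that $A(E)<e^{-L}$ for small $\varepsilon$. Suppose next that $a_c(E_*)>\ell/\theta$. The minimizer $(a,b)$ in (1) has $a\le\ell/\theta$, and hence $D(a,b)>0$. For $E$ slightly above $E_*$, (3) and the continuity of $a_c$ give $I(E)<\ell<\theta a_c(E)$. By (a), $A(E)>e^{-L}$ for small $\varepsilon$. ∎

Equation (1) answers question (i). Under the condition in (b) the optimal pair has $D>0$. Lowering $M$ at fixed potentials, $T$ and $L$ therefore leaves slack in the constraint, and $a$ can be raised. Consequently *the extension $\Delta=E_{FE}-E_*$ grows strictly as the atomic mass decreases*. In the same way, raising $L$ by one lowers $E_*$ by at least $k_BT$. The threshold thus depends on the sensitivity of the measurement and need not mark an energy level.

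As $T\to0$, lower semicontinuity of $D$ reduces (1) to

$$E_*=\min\{E:\ 2\sqrt M\,D(0,E)\le\hbar L\}.\tag{17}$$

Let $D_0$ be the limit of $D(0,E)$ as $E\uparrow E_{FE}$. If $D_0>0$, then (17) defines a *critical mass*

$$M_c=(\hbar L/2D_0)^2 .$$

The regular lattice shows a nonzero extension for $M<M_c$ and none for $M>M_c$. In this case the limiting exponent $2D(0,E)$ jumps from zero at $E_{FE}$ to $2D_0$ just below it. The function $I$ is therefore not convex at low temperature and cannot be recovered by a Legendre transform. This is the difficulty noted in [8], and the theorem covers it.

A self-trapping barrier of height $H_M$ gives an explicit bound. Suppose that the paths approaching the minimum in $D(0,E_{FE}-\Delta)$ contain a descent of $U_e$ from $E_{FE}+H_M$ to $E_{FE}-\Delta$. Suppose also that $U_g\ge H_M$ and $|\nabla U_e|\le F$ along this descent. Wherever the path switches surfaces, its length element there is at least $\sqrt{2\min(H_M,u)}\,|du|/F$, where $u=U_e-E_{FE}+\Delta$. Integration gives

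$$D(0,E_{FE}-\Delta)\ge\sqrt{2H_M}\,\big(\Delta+\tfrac23H_M\big)/F .$$

Hence $D_0>0$, and (17) yields

$$\Delta\le\frac{\hbar FL}{2\sqrt{2MH_M}}.\tag{18}$$

Table 1 evaluates (18) with $F=\sqrt2\,F_R$, where $F_R$ is the force along the contracting bond. For illustration, take $F_R=0.5$ eV/Å and a detection level of $10^{-5}$, or $L=11.5$. The thresholds in Xe and Kr are then too deep to belong to the regular lattice, in agreement with the assignment in [3], while the case of Ar is left undecided. This comparison is only an estimate, since $F_R$ and $L$ are assumed and thermal and pre-exponential corrections are omitted.

| | Xe | Kr | Ar |
|---|---|---|---|
| $M$ (u) | 131.3 | 83.8 | 39.95 |
| $\Delta$ (eV), from [2] | 0.18 | 0.30 | 0.43 |
| $H_M$ (meV), from [3] | 20 | 10 | 2 |
| Smallest $F_RL$ allowed by (18) (eV/Å) | 9.0 | 8.5 | 3.8 |
| Smallest $L$ for $F_R=0.5$ eV/Å | 18 | 17 | 7.5 |

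Table 1: Conditions for the measured thresholds to originate in the regular lattice.

For question (ii), the theorem provides a test that requires no knowledge of the potentials. Suppose the absorption comes from one kind of frozen-in center, present in a fraction $\nu$ of the cells and described by its own $U_g$ and $h$. The regular lattice corresponds to $\nu=1$. In the tunneling regime, part (a) shows that the strength $e^{-L}$ measured up to a given photon energy obeys

$$L=\ln(1/\nu)+\sqrt M\,I(E)/\hbar+o(\sqrt M).$$

Take two isotopic samples with the same $\nu$, at temperatures such that $T_1\sqrt{M_1}=T_2\sqrt{M_2}$. They have the same function $I$. Eliminating it gives, to leading exponential order,

$$\ln\frac1\nu=\frac{\sqrt{M_1}\,L_2-\sqrt{M_2}\,L_1}{\sqrt{M_1}-\sqrt{M_2}}.\tag{19}$$

For example, compare $^{40}$Ar at 10 K with $^{36}$Ar at 10.5 K. To this order, a strength of $10^{-5}$ in $^{40}$Ar rises by a factor of 1.8 in $^{36}$Ar if it belongs to the regular lattice. It does not change if it comes from pre-existing centers that absorb without tunneling.

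Thus the threshold of molecular center photoabsorption obeys the law (1), and the growth of its extension with decreasing mass, observed in [2], is a theorem at fixed potentials. The law also gives a critical mass, the bound (18) and the test (19) for pre-existing centers. It is exact in the heavy-atom limit of the stated model, which omits surfaces, polariton effects and the orbital degeneracy of the $\Gamma(3/2)$ exciton. Absolute thresholds such as 11.63 eV require the potential surfaces of each solid as input to (1) and have not been calculated here.

*References*

[1] K.S. Song and R.T. Williams, *Self-Trapped Excitons*, Springer, Berlin (1996).

[2] A.N. Ogurtsov, E.V. Savchenko, S. Vielhauer and G. Zimmerer, arXiv:cond-mat/0311311.

[3] A.N. Ogurtsov, arXiv:cond-mat/0311317, Table 1 and Section 4.

[4] L.D. Landau and E.M. Lifshitz, *Quantum Mechanics*, §51.

[5] A.S. Ioselevich and E.I. Rashba, in *Quantum Tunnelling in Condensed Media*, eds. Yu. Kagan and A.J. Leggett, North-Holland, Amsterdam (1992).

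[6] F.V. Kusmartsev, Phys. Rev. B **43**, 1345 (1991).

[7] J.O. Richardson, R. Bauer and M. Thoss, J. Chem. Phys. **143**, 134115 (2015); E.R. Heller and J.O. Richardson, arXiv:1911.06730.

[8] D. Kim and B.I. Halperin, arXiv:2307.00616.

[9] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press (1982).

[10] B. Simon, Ann. Math. **120**, 89 (1984).

[11] A. Grigis and A. Martinez, Anal. PDE **7**, 1027 (2014); A. Martinez and V. Sordoni, arXiv:1806.07142; J.A. Toth and X. Wu, arXiv:1804.06380.

[12] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, New York (1998), Theorems 4.3.1 and 5.2.3.
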